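# Sharp stability of Gabor phase retrieval: Poincaré constants and an iterated logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the modulus of continuity of Gabor phase retrieval at every signal. The result holds in every dimension and in the plain $L^p$ norms, $1\le p<\infty$. The modulus is governed from above and from below by the weak Poincaré constants of the spectrogram. Under a Poincaré inequality, a data error $\varepsilon$ causes a reconstruction error $O(\varepsilon(\log\log\frac1\varepsilon)^{1/p})$, and this rate is sharp. So a Poincaré inequality is necessary, but not sufficient, for Lipschitz stability in $L^2$. It is both necessary and sufficient if the data are measured in a Wiener amalgam norm, or if the zeros of the spectrogram have bounded density.

## 1. Introduction

Gabor phase retrieval is the recovery of $f$, up to a constant phase, from the modulus of
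$$Vf(x,\xi)=\int_{\mathbb R^d}f(t)e^{-\pi|t-x|^2}e^{-2\pi i\xi\cdot t}\,dt .$$
Fix $d\ge1$ and $1\le p<\infty$. For a function $u$ on $\mathbb C^d$ put
$$[u](z)=|u(z)|e^{-|z|^2/2},\qquad \|u\|=\|[u]\|_{L^p(\mathbb C^d)},$$
and let $\mathcal F^p$ be the space of entire functions with $\|F\|<\infty$. The Bargmann transform $f\mapsto F$ identifies the modulation space $M^p$ with $\mathcal F^p$, and $|Vf(x,-\xi)|=[F](\sqrt\pi(x+i\xi))$; see [8]. For $p=2$, $\|F\|$ is a constant multiple of $\|f\|_{L^2}$.

Write $\operatorname{dist}(F,H)=\min_{|\lambda|=1}\|H-\lambda F\|$. We call $F$ *Lipschitz stable* if, for some $L$,
$$\operatorname{dist}(F,H)\le L\,\big\||H|-|F|\big\|\qquad\text{for all }H\in\mathcal F^p .$$

### Known results

No $L$ works for all $F$ [1, 6]. The guiding principle of the subject, going back to [2, 9], is that a disconnected spectrogram is the only source of instability.

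* Grohs and Rathmair [9, 10] bounded the reconstruction error through the Cheeger constant of the spectrogram. They measure the data in a weighted first-order Sobolev norm.
* Rathmair [14] obtained a derivative-free bound, for certain non-Gaussian windows, through the Poincaré constant of a smoothed spectrogram. Its right-hand side is the square root of the $L^2$ error in the spectrogram, so it is of Hölder-$\frac12$ type. See [11] for Gaussian bounds of this type.
* Alaifari, Pineau, Taylor and Wellershoff [3] showed that unstable signals are dense, and that signals stable with $H^1$ data are dense too. They point out that [9, 10] give no lower bound for the stability constant.
* Führ and Getter [7] obtained a lower bound through a kernel Cheeger constant, and an upper bound for real spaces.
* Bertolini, de Dios Pont, Pineau, Ramos and Taylor [4] found the first nonzero Lipschitz stable points for $p=2$, namely the polynomials $F$. They also treat Hermite windows. See also [5].

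Understanding when stability holds in the natural $L^2$ norm is singled out as an important open problem in [4]. We address it for the Gaussian window and arbitrary signals.

### New results

Let $\|F\|=1$. For $0<\varepsilon\le1$, the worst-case amplification of a data error of size $\varepsilon$ is
$$S_F(\varepsilon)=\varepsilon^{-1}\sup\big\{\operatorname{dist}(F,H):H\in\mathcal F^p,\ \||H|-|F|\|\le\varepsilon\big\}.$$
For $0\le\varepsilon\le1$, let $K_F(\varepsilon)\in[0,\infty]$ be the least constant such that
$$\inf_{c\in\mathbb R}\|(\theta-c)F\|\le K_F(\varepsilon)\max\big(\|F\nabla\theta\|,\ \varepsilon\|\theta\|_\infty\big)\tag{1}$$
for all bounded smooth real $\theta$. This is a weak Poincaré inequality in the sense of Röckner and Wang [15], and it involves only the data $|F|$.

We always have $K_F(\varepsilon)\le1/\varepsilon$. As $\varepsilon\downarrow0$, $K_F(\varepsilon)$ increases to $P_F:=K_F(0)$. For $p=2$, $P_F^2$ is the Poincaré constant of the spectrogram $[F]^2$. For $p=1$, $1/P_F$ is the Cheeger constant of $[F]$. Put
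$$\Lambda=\Lambda(\varepsilon)=\log\log(16/\varepsilon)\ge1 .$$

**Theorem A (stability at every signal).** *There are $c,C>0$, depending only on $d$ and $p$, such that for all $F\in\mathcal F^p$ with $\|F\|=1$ and all $0<\varepsilon\le1$,*
$$c\,(1+K)\ \le\ S_F(\varepsilon)\ \le\ C\,(1+K)\log^a(e+K)\,\Lambda(\varepsilon)^{1/p},$$
*where $K=K_F(\varepsilon)$ and $a=6+4(d-1)/p$.*

In particular, Lipschitz stability forces $P_F<\infty$. Conversely, $P_F<\infty$ gives the modulus of continuity $\varepsilon\Lambda(\varepsilon)^{1/p}$. Theorem A also identifies the Hölder exponent at every signal. For $\alpha\le1$, recovery at $F$ is Hölder of every order $\beta<\alpha$ if and only if $K_F(\varepsilon)=O(\varepsilon^{\beta-1})$ for every $\beta<\alpha$.

The iterated logarithm cannot be removed.

**Theorem B (sharpness).** *There is an entire function $F\not\equiv0$ with $[F](z)\le Ce^{-|z|^2/4}$ such that, for every $1\le p<\infty$ and after normalisation,*
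$$P_F<\infty\qquad\text{and}\qquad\limsup_{\varepsilon\to0}\frac{S_F(\varepsilon)}{\Lambda(\varepsilon)^{1/p}}>0 .$$

So the connectivity principle is false for Lipschitz stability in $L^2$. The new source of instability is a thin filament, which connects the spectrogram but has almost no area. A norm that detects filaments restores the principle exactly. Let
$$\|u\|_*=\Big\|z\mapsto\sup_{B(z,1)}[u]\Big\|_{L^p}$$
be the Wiener amalgam norm. It is equivalent to $\|\cdot\|$ on $\mathcal F^p$. Hence the forward map stays Lipschitz: $\||H|-|F|\|_*\le C\operatorname{dist}(F,H)$.

**Theorem C (exact characterisation).** *Let $\|F\|=1$. There is $L<\infty$ with*
$$\operatorname{dist}(F,H)\le L\,\big\||H|-|F|\big\|_*\qquad\text{for all }H\in\mathcal F^p\tag{2}$$
*if and only if $P_F<\infty$. One can take $L=C(1+P_F)\log^6(e+P_F)$.*

Say that $F$ has *bounded zero density* if the measure $\mu=\Delta\log|F|$ satisfies $\sup_z\mu(B(z,1))<\infty$. For $d=1$, this means that unit discs contain boundedly many zeros.

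**Theorem D.** *If $\|F\|=1$ and $F$ has bounded zero density, then $F$ is Lipschitz stable if and only if $P_F<\infty$. Every finite linear combination of time-frequency shifts of Hermite functions is Lipschitz stable.*

The last statement contains the Gaussian-window theorem of [4].

The main new tool is a local estimate whose constants are uniform over all entire functions (Proposition 5). We then glue local phases with a Poincaré inequality, following the strategy of [14]. We have not optimised the exponent $a$, and we make no claims about other windows.

## 2. Preliminaries

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$ and $p$. We write $B_r=B(0,r)\subset\mathbb C^d$, $D(z,r)$ for discs in $\mathbb C$, and $\mathbb D=D(0,1)$. The fundamental solution of $\Delta$ on $\mathbb R^{2d}$ is denoted by $\mathcal N$.

For a pair $F,H$ we always write
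$$G=H-F,\qquad\delta=|H|-|F|,$$
so that $|\delta|\le|G|$. If $\kappa=|\kappa|\lambda$ with $|\lambda|=1$, then pointwise
$$|H-\lambda F|\le|H-\kappa F|+\big||\kappa F|-|F|\big|\le2|H-\kappa F|+|\delta| .\tag{3}$$

The Weyl translate $u_z(w)=u(z+w)e^{-w\cdot\bar z-|z|^2/2}$ satisfies $[u_z](w)=[u](z+w)$. For entire $u$, the submean inequality gives
$$\sup_{B_R}|u_z|\le C_R\|[u]\|_{L^p(B(z,R+1))}.\tag{4}$$

We use two known theorems.

**Beurling–Nevanlinna theorem** [13, §4.5]. *Let $\phi\le1$ be subharmonic in $\mathbb D$, with $\inf_{|z|=\varrho}\phi\le0$ for all $0\le\varrho<1$. Then $\phi(z)\le\frac4\pi\arctan\sqrt{|z|}$.*

**Nazarov–Polterovich–Sodin theorem** [12, Theorem 2.2]. *Let $U\not\equiv0$ be harmonic near $\overline{\mathbb D}$, with $U(0)=0$. Put $\gamma=\log\big(\sup_{\mathbb D}|U|/\sup_{\frac12\mathbb D}|U|\big)$. Then $\{z\in\mathbb D:U>0\}$ has area at least $c/\log\max(\gamma,3)$, with $c>0$ absolute.*

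The next two lemmas are standard.

**Lemma 1.** *Let $u$ be smooth, with $[u]$ bounded and $\|u\|+\|\bar\partial u\|<\infty$. Then $\Pi u(z)=\pi^{-d}\int u(w)e^{z\cdot\bar w-|w|^2}dw$ belongs to $\mathcal F^p$, and $\|u-\Pi u\|\le C\|\bar\partial u\|$.*

*Proof.* Let $E$ be a radial function whose Laplacian is the unit mass at $0$ minus $\pi^{-d}e^{-|w|^2}$. Then
$$|\nabla E(w)|=C|w|^{1-2d}\int_{|y|>|w|}e^{-|y|^2}dy,$$
so $k=|\nabla E|e^{|w|^2/2}$ is integrable. Integration by parts gives
$$u(0)-\Pi u(0)=-4\sum_j\int\bar\partial_ju\,\partial_jE .$$
Both $\Pi$ and $\bar\partial$ commute with Weyl translations. Hence $[u-\Pi u]\le Ck*[\bar\partial u]$, and Young's inequality applies. ∎

**Lemma 2.** *If $u_n$ is bounded in $L^p_{loc}$ on an open set and $\bar\partial u_n\to0$ in $L^p_{loc}$, then a subsequence converges in $L^p_{loc}$ to a holomorphic function.*

*Proof.* For a cutoff $\chi$ we have $\chi u_n=4\sum_j\partial_j\mathcal N*\bar\partial_j(\chi u_n)$. Convolution with a locally integrable kernel is compact between $L^p$ spaces of bounded sets. Any limit is annihilated by $\bar\partial$. ∎

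## 3. A uniform local estimate

In this section $q\in\{p,\infty\}$ and $0<\varepsilon\le1$. The first lemma will be applied to $v=F/G$, for which $|v+1|-|v|=\delta/|G|$. The omitted disc $D_0$ is needed only for $d>1$.

**Lemma 3.** *Let $v$ be holomorphic in $D(0,12)$, with $|v|\le4/\varepsilon$. Let $D_0$ be any disc of radius $1$, and put*
$$t=|v+1|-|v|,\qquad s=\|t\|_{L^q(D(0,12)\setminus D_0)} .$$
*If $s\le c\Lambda^{-1/q}$, then $v$ has no zeros in $D(0,4)$, and $|v(z)/v(z')-1|\le Cs$ for $z,z'\in D(0,4)$.*

*Proof.* Choose $\varrho\in\{4,10\}$ so that the annulus $\{||z|-\varrho|<2\}$ misses $D_0$. Let $A=\{||z|-\varrho|<1\}$.

At each point write $2v+1=\sin(\alpha+i\beta)$ with $|\alpha|\le\pi/2$. Then
$$2|v+1|=\cosh\beta+\sin\alpha,\qquad2|v|=\cosh\beta-\sin\alpha .$$
Hence $t=\sin\alpha$, and the harmonic function $U=\operatorname{Re}\,(2v+1)^2-\frac12$ satisfies
$$U=(t^2-\tfrac12)\cosh2\beta .$$

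We claim that $U<0$ on $A$. This is clear if $q=\infty$, so let $q<\infty$. Since $s$ is small, every disc $D(z_0,\frac12)$ with $z_0\in A$ contains a point where $|t|\le\frac12$, and there $U\le-\frac14$. Also $|U|\le C\varepsilon^{-2}$.

Suppose $U(z_0)=0$ for some $z_0\in A$. The Nazarov–Polterovich–Sodin theorem shows that $t^2>\frac12$ on a subset of $D(z_0,1)$ of area at least $c'/\Lambda$. This contradicts the hypothesis if $c$ is small. So $U$ has no zeros in the connected set $A$. It is negative somewhere in $A$, and the claim follows.

Thus $|\alpha|<\pi/4$ on $A$, and $\zeta=\alpha+i\beta=\arcsin(2v+1)$ is holomorphic there. Since $\alpha$ is harmonic and $|\alpha|\le2|t|$, interior estimates give $|\zeta'|=|\nabla\alpha|\le Cs$ on $|z|=\varrho$. On that circle,
$$\Big|\frac{v'}v\Big|=|\zeta'|\Big(\frac{\cosh\beta+\sin\alpha}{\cosh\beta-\sin\alpha}\Big)^{1/2}\le3|\zeta'|\le Cs .$$
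So $|v/v(\varrho)-1|\le Cs\le\frac12$ on the circle, and by the maximum principle also inside it. ∎

**Lemma 4.** *There is $c_0>0$ with the following property. Let $N\ge1$ and $r=c_0N^{-2}$. Let $F\not\equiv0$ and $H$ be holomorphic near $\overline{\mathbb D}$. Then for some $\kappa\in\mathbb C$,*
$$\sup_{D(0,r)}|H-\kappa F|\le C\Big(r^{-2}\Lambda^{1/q}\|\delta\|_{L^q(\mathbb D\setminus D(0,r))}+\tau\Big),\qquad\tau=e^{-N}\sup_{\mathbb D}|G|+\varepsilon\sup_{\mathbb D}|F| .$$

*Proof.* Let $\ell_0$ be the infimum of $\max|G|$ over paths from $0$ to the circle $|z|=\frac12$. Put $\ell=\max(\ell_0,\tau)$. Let $\Omega$ be the component of $\{|z|<\frac12:|G|<2\ell\}$ containing $0$. Its closure is connected and reaches $|z|=\frac12$.

*Step 1: a gradient bound.* Let $z\in\overline\Omega$. The subharmonic function $\log^+(|G|/2\ell)$ is at most $N$. It vanishes on $\overline\Omega$, which meets every circle about $z$ of radius less than $\frac14$. By the Beurling–Nevanlinna theorem, its value at $w\in D(z,\frac14)$ is at most $3N|w-z|^{1/2}$. Hence $|G|\le4\ell$ on $D(z,N^{-2}/25)$. For small $c_0$, Cauchy's estimate gives
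$$|G(w)-G(z)|\le\ell/4\qquad(z\in\overline\Omega,\ |w-z|\le12r).\tag{5}$$
In particular $|G|\le2\ell$ on $D(0,r)$. If $\ell=\tau$, we may therefore take $\kappa=1$. Assume from now on that $\ell=\ell_0$.

*Step 2: a contour.* If $|G(0)|\ge\ell/2$, put $W=\emptyset$ and $\Gamma=\{0\}$. Otherwise let $W$ be the component of $\{z\in\mathbb D:|G|<\ell/2\}$ containing $0$, and put $\Gamma=\partial W$. Then $W\subset\Omega$ by the definition of $\ell_0$, and $W$ is simply connected by the maximum principle.

In both cases $\Gamma$ is a connected subset of $\overline\Omega$ on which $|G|\ge\ell/2$. By (5), $\ell/4\le|G|\le3\ell$ within distance $12r$ of $\Gamma$. In that region $v=F/G$ is holomorphic and $|v|\le4/\varepsilon$.

*Step 3: chaining.* Let $z_1,\dots,z_J$ be a maximal $r$-separated subset of $\Gamma$. Then $J\le Cr^{-2}$, and the discs $D(z_j,12r)$ have bounded overlap. Let $s_j$ be the quantity in Lemma 3 for $v(z_j+r\,\cdot)$, with $D_0$ corresponding to $D(0,r)$. By Hölder's inequality,
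$$s:=\sum_js_j\le\frac4\ell r^{-2/q}\sum_j\|\delta\|_{L^q(D(z_j,12r)\setminus D(0,r))}\le\frac C\ell r^{-2}\|\delta\|_{L^q(\mathbb D\setminus D(0,r))}.\tag{6}$$
If $s>c\Lambda^{-1/q}$, then (6) bounds $\ell$ by the required quantity, and $\kappa=1$ works.

Otherwise Lemma 3 applies for every $j$. The union of the discs $D(z_j,4r)$ is connected and contains the $r$-neighbourhood of $\Gamma$. Following chains of distinct discs, we get $|v/v(z_1)-1|\le e^{Cs}-1\le C's$ on this union. With $\kappa=1+1/v(z_1)$, this gives
$$|H-\kappa F|=|G|\,|1-v/v(z_1)|\le C\ell s$$
on the $r$-neighbourhood of $\Gamma$. By the maximum principle the same bound holds on $W$. These two sets cover $D(0,r)$, so (6) finishes the proof. ∎

**Proposition 5.** *Let $N\ge1$, $r=c_0N^{-2}$ and $b=2+(2d-2)/q$. For entire functions $F\not\equiv0$ and $H$ on $\mathbb C^d$, there is $\lambda$ with $|\lambda|=1$ and*
$$\sup_{B_{r/4}}|H-\lambda F|\le C\Big(r^{-b}\Lambda^{1/q}\|\delta\|_{L^q(B_2)}+e^{-N}\sup_{B_2}|G|+\varepsilon\sup_{B_2}|F|\Big).$$

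*Proof.* Denote the bracket by $\Sigma$. Let $y$ maximise $|F|$ on $\overline{B_{r/2}}$, and put $\kappa=H(y)/F(y)$.

For each unit vector $\omega$, apply Lemma 4 on the disc $\{y+\zeta\omega:\zeta\in\mathbb D\}$. This gives a constant $\kappa_\omega$. Let $\sigma(\omega)$ be the right-hand side of the resulting estimate. Evaluating at $\zeta=0$ gives $|\kappa-\kappa_\omega||F(y)|\le\sigma(\omega)$. By the choice of $y$,
$$|H-\kappa F|\le2\sigma(\omega)\qquad\text{on }B_{r/2}\cap(y+\mathbb C\omega).$$
So the mean of $|H-\kappa F|$ over $B_{r/2}$ is at most $C\int\sigma(\omega)\,d\omega$.

For $q<\infty$, polar coordinates give
$$\int\!\!\int_{r<|\zeta|<1}|\delta(y+\zeta\omega)|^q\,dA(\zeta)\,d\omega=C\int_{r<|z-y|<1}\frac{|\delta(z)|^q}{|z-y|^{2d-2}}\,dz\le Cr^{2-2d}\|\delta\|^q_{L^q(B_2)} .$$
Thus $\int\sigma\,d\omega\le C\Sigma$. For $q=\infty$ this bound is immediate.

The mean of $|\delta|$ over $B_{r/2}$ is also at most $C\Sigma$, since $2d/q\le b$. Now apply (3), and then the submean inequality to $H-\lambda F$. ∎

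## 4. Proof of Theorem A

### The upper bound, and sufficiency in Theorem C

Rotate $H$ so that $\|G\|=\operatorname{dist}(F,H)$. We treat two cases together:

* for Theorem A, take $q=p$, $K=K_F(\varepsilon)$ and $Y=\Lambda^{1/p}\|\delta\|$;
* for Theorem C, take $q=\infty$, $K=P_F$ and $Y=\|\delta\|_*$.

Let $N\ge1$ and $r=c_0N^{-2}$. Take a smooth partition of unity $\chi_j\ge0$, subordinate to balls $B(z_j,r/4)$ of bounded overlap, with $|\nabla\chi_j|\le C/r$.

Apply Proposition 5 to $F_{z_j}$ and $H_{z_j}$, and use (4). We obtain unimodular numbers $\lambda_j$ such that $[H-\lambda_jF]\le C\sigma$ on $B(z_j,r/4)$, where
$$\sigma(z)=r^{-b}\Lambda^{1/q}\|[\delta]\|_{L^q(B(z,4))}+e^{-N}\|[G]\|_{L^p(B(z,4))}+\varepsilon\|[F]\|_{L^p(B(z,4))} .$$
In both cases,
$$\|\sigma\|_{L^p}\le C\big(r^{-b}Y+e^{-N}\|G\|+\varepsilon\big).$$

Put $\theta=\sum\lambda_j\chi_j$, so that $|\theta|\le1$. Since $\sum\nabla\chi_j=0$,
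$$H-\theta F=\sum_j(H-\lambda_jF)\chi_j,\qquad F\nabla\theta=-\sum_j(H-\lambda_jF)\nabla\chi_j .$$
Hence $[H-\theta F]+r[F\nabla\theta]\le C\sigma$. Use (3), and apply (1) to $\operatorname{Re}\theta$ and $\operatorname{Im}\theta$:
$$\|G\|\le2\|H-\theta F\|+2\inf_{\kappa\in\mathbb C}\|(\theta-\kappa)F\|+\|\delta\|\le C(1+K)N^2\big(N^{2b}Y+\varepsilon+e^{-N}\|G\|\big).$$
Choose $N=C_1\log(e+K)$, with $C_1$ large enough to absorb the last term. Then
$$\|G\|\le C(1+K)\log^{2b+2}(e+K)\,(Y+\varepsilon).$$
In the first case $2b+2=a$, and $\|\delta\|\le\varepsilon$ gives the upper bound in Theorem A. In the second case $2b+2=6$, and letting $\varepsilon\to0$ gives (2).

### The lower bound

Taking $H=(1+\varepsilon)F$ shows that $S_F(\varepsilon)\ge1$.

Let $\phi$ be smooth and real, with $|\phi|\le1$ and $\|F\nabla\phi\|<\infty$. Put $H=\Pi(e^{i\phi}F)$. By Lemma 1 there is $C_0\ge1$ with
$$\|\delta\|\le\|H-e^{i\phi}F\|\le C_0\|F\nabla\phi\| .\tag{7}$$
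For $|s|\le\pi$ we have $|\phi-s|\le C|e^{i\phi}-e^{is}|$. Therefore
$$\inf_{s\in\mathbb R}\|(\phi-s)F\|\le C\big(\operatorname{dist}(F,H)+\|F\nabla\phi\|\big).\tag{8}$$

Scale any nonzero test function so that $\max(\|F\nabla\phi\|,\varepsilon\|\phi\|_\infty)=\varepsilon/C_0$. Then $\|\delta\|\le\varepsilon$, so the right side of (8) is at most $C\varepsilon S_F(\varepsilon)$. Thus $K_F(\varepsilon)\le CS_F(\varepsilon)$. ∎

## 5. Necessity in Theorem C

We need to upgrade (7) to a bound on local suprema. The following rigidity lemma does this. It is also used for Theorem B.

**Lemma 6.** *Let $D$ be $\mathbb D$ or $\mathbb C$. Let $F_n$ and $g\not\equiv0$ be holomorphic in $D$, and let $\theta_n$ be locally Lipschitz. Suppose that*
$$\theta_nF_n\to g\quad\text{and}\quad F_n\nabla\theta_n\to0\qquad\text{in }L^1_{loc}(D\setminus\{0\}).$$
*Then $c_nF_n\to g$ locally uniformly in $D$, for some constants $c_n$.*

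*Proof.* Fix $w_0$ with $g(w_0)\ne0$. Let $A\Subset D\setminus\{0\}$ be any open annulus centred at $0$ that surrounds $w_0$ and has $g\ne0$ on $\overline A$. We show that every subsequence has a further subsequence along which constant multiples of $F_n$ tend to $g$ locally uniformly in $A$. By the maximum principle, this proves the lemma with $c_n=g(w_0)/F_n(w_0)$. We pass to subsequences without comment.

*Step 1: normalisation.* Dividing by $g$, assume $g=1$ on $A$. By Lemma 2, $|\theta_n|F_n$ converges to a holomorphic function of modulus one, which is constant. So we may assume $\theta_n\ge0$.

We have $\theta_nF_n\to1$ in measure on $A$, so the medians of $\theta_n$ on $A$ are eventually positive. Rescaling $\theta_n$ and $F_n$ by reciprocal constants, assume that $1$ is a median.

Put $\beta_n=\min(\theta_n,(2\theta_n-1)_+)$. By Lemma 2, $\beta_nF_n$ has a holomorphic limit. The limit is real because $0\le\beta_n\le\theta_n$, so it is constant. Since $\beta_n=\theta_n$ on at least half of $A$,
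$$\beta_nF_n\to1\qquad\text{in }L^1_{loc}(A).$$

*Step 2: the components of $T_n=\{z\in A:\theta_n<\frac12\}$ are small.* Let $A'\subset A$ be compact. We claim that the diameters of the components of $T_n$ meeting $A'$ tend to $0$ uniformly.

Otherwise there are arcs $\Gamma_n\subset T_n$, of diameter at least some $\varrho>0$, inside a fixed disc $D'\Subset A$. Let $h_n(z)=a_n/z+\cdots$ map the complement of $\Gamma_n$ in the Riemann sphere conformally onto $\mathbb D$. By Koebe's theorem, $|a_n|\ge\varrho/4$.

Take $\chi\in C_c^\infty(A)$ equal to $1$ near $\overline{D'}$. Since $\beta_n$ vanishes near $\Gamma_n$ and $|h_n|\le1$,
$$0=\int\bar\partial(\chi h_n\beta_nF_n)=\int h_n\bar\partial\chi+o(1)=-\pi a_n+o(1).$$
This contradiction proves the claim.

*Step 3: conclusion.* Put $u_n=(\frac12-\theta_n)_+F_n$. It vanishes on the boundary of every component $T\Subset A$ of $T_n$. So the Cauchy–Pompeiu formula gives
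$$\int_T|u_n|\le2\operatorname{diam}(T)\int_T|F_n\nabla\theta_n| .$$
Summing over the components that meet $A'$, we get $u_n\to0$ in $L^1(A')$.

Since $|F_n|\le2|\theta_nF_n|+2|u_n|$, the $F_n$ form a normal family in $A$. Their limit is nonnegative, because $\theta_n\ge0$ and $\theta_nF_n\to1$. It is therefore constant. It is nonzero because $\theta_n\le1$ on at least half of $A$. ∎

**Lemma 7.** *For each $\eta>0$ there is $C_\eta$ such that, for all entire $F,H$ and all smooth real $\phi$,*
$$|\delta(0)|\le\eta\sup_{B_1}|G|+C_\eta\int_{B_1}\big(|H-e^{i\phi}F|+|F\nabla\phi|\big).$$

*Proof.* Otherwise there are $F_n,H_n,\phi_n$ with $\sup_{B_1}|G_n|=1$, with $|\delta_n(0)|>\eta$, and with integrals tending to $0$. By polar coordinates, we can choose complex lines through $0$ on which the integrals against $|\zeta|^{2d-2}dA(\zeta)$ tend to $0$. Restrict everything to these lines.

Along a subsequence, $G_n\to g$ locally uniformly in $\mathbb D$, with $|g(0)|\ge\eta$. Lemma 6, with $\theta_n=e^{i\phi_n}-1$, gives $c_nF_n\to g$. Thus $H_n=(1+c_n)F_n+o(1)$, and
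$$\delta_n=s_n|g|+o(1)\quad\text{locally uniformly},\qquad s_n=\frac{|1+c_n|-1}{|c_n|}\in[-1,1].$$
But $|\delta_n|\le|H_n-e^{i\phi_n}F_n|\to0$ in measure. So $s_n\to0$ and $\delta_n(0)\to0$, a contradiction. ∎

Now assume (2), and take $\phi$ and $H$ as in (7) and (8). Adding a constant to $\phi$ rotates $H$ and preserves both inequalities. So we may assume $\|G\|=\operatorname{dist}(F,H)$.

Apply Lemma 7 to $F_z$, $H_z$ and $\phi(z+\cdot)$ for every $z$. With (4) and (7) this gives
$$\|G\|\le L\|\delta\|_*\le CL\eta\|G\|+CLC_\eta\|F\nabla\phi\| .$$
Choose $\eta=1/(2CL)$ and insert the resulting bound in (8). We obtain $P_F<\infty$, which completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

From here on, constants may depend on $F$.

**Lemma 8.** *If $F$ has bounded zero density, then $F_z=e^{Q_z}\Phi_z$, where $Q_z$ is a holomorphic polynomial of degree at most $2$ and $\sup_z\|\log|\Phi_z|\|_{L^1(B_2)}<\infty$. Consequently the $\Phi_z$ are locally uniformly bounded in $B_2$, and $0$ is not a limit point of this family.*

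*Proof.* Let $u=\log|F|$ and $u_1=u*\chi$, where $\chi\ge0$ is a radial mollifier supported in $B_1$. The kernel $\mathcal N-\mathcal N*\chi$ is integrable and compactly supported. So $u-u_1=(\mathcal N-\mathcal N*\chi)*\mu$ is bounded in $L^1(B(z,2))$, uniformly in $z$.

Fix $z$. For large $R$, let $\mu_R$ be the restriction of $\mu$ to $B(z,2R)$. Then $h_R=u_1-\mathcal N*\chi*\mu_R$ is harmonic in $B(z,R)$. Since $u_1$ is subharmonic and at most $C+|\cdot|^2$, the mean of $|u_1|$ over this ball is $O(R^2)$. The potential is $O(R^2\log R)$ there. Hence $\nabla^3h_R(z)\to0$ as $R\to\infty$.

Since $|\nabla^3(\mathcal N*\chi)|\le C(1+|\cdot|)^{-2d-1}$, it follows that $\nabla^3u_1$ is bounded on $\mathbb C^d$. The complex Hessian of $u_1$ is bounded too, as it is positive semidefinite with trace $\frac14\chi*\mu$.

By Taylor's formula, $u_1(z+\cdot)$ is within $O(1)$, on $B_2$, of the real part of a holomorphic quadratic polynomial. Adding the exponent of the Weyl factor to this polynomial gives $Q_z$. The last assertion follows from the subharmonicity of $\log|\Phi_z|$. ∎

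### The equivalence

Necessity of $P_F<\infty$ follows from Theorem A. For sufficiency, we claim that for each $\eta>0$ there is $C_\eta$ such that
$$|\delta(0)|\le\eta\sup_{B_1}|G|+C_\eta\int_{B_1}|\delta|\tag{9}$$
for all pairs $(F_z,H)$ with $z\in\mathbb C^d$ and $H$ entire. The claim gives $\|\delta\|_*\le C\eta\|G\|+CC_\eta\|\delta\|$. Lipschitz stability then follows from (2) by absorption.

Suppose (9) fails. After scaling and passing to a subsequence, we have pairs $F_n=e^{Q_n}\Phi_n$ and $H_n=F_n+G_n$ such that:

* $\Phi_n\to\Phi\not\equiv0$ and $G_n\to g$ locally uniformly in $B_1$;
* $|G_n|\le1$ on $B_1$;
* $\delta_n\to0$ in $L^1(B_1)$, while $|\delta_n(0)|>\eta$.

In particular $g\not\equiv0$.

*Case 1: the norm of the polynomial $Q_n-Q_n(0)$ tends to infinity.* By van der Corput's lemma, $e^{i\operatorname{Im}Q_n}$ and $e^{2i\operatorname{Im}Q_n}$ tend weakly to $0$. So $X_n=\operatorname{Re}(G_n\overline{F_n}/|F_n|)$ satisfies
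$$\int_{B_1}X_n\to0,\qquad\int_{B_1}X_n^2\to\frac12\int_{B_1}|g|^2>0 .$$
But $X_n\le\delta_n$ and $|X_n|\le1$. Hence $\int X_n^2\le\int|X_n|\le2\int|\delta_n|-\int X_n\to0$, a contradiction.

*Case 2: that norm is bounded along a subsequence.* Changing $\Phi_n$ and $\Phi$, we may write $F_n=s_n\Phi_n$ with $0<s_n\to s\in[0,\infty]$.

If $s<\infty$, then $\delta_n$ converges locally uniformly, so $\delta_n(0)\to0$.

If $s=\infty$, then $\delta_n\to\operatorname{Re}(g\overline\Phi)/|\Phi|$ wherever $\Phi\ne0$. This limit vanishes, so $g=i\alpha\Phi$ for a real constant $\alpha$. Then
$$\delta_n(0)=(|s_n+i\alpha|-s_n)|\Phi_n(0)|+o(1)\to0 .$$
Both alternatives contradict $|\delta_n(0)|>\eta$. This proves (9).

### Shifted Hermite functions

We first describe how a Poincaré inequality can fail.

**Lemma 9.** *Let $F\in\mathcal F^p$ with $\|F\|=1$ and $P_F=\infty$. Then there are points $z_n\to\infty$, locally Lipschitz functions $\theta_n\ge0$, and an entire $g\not\equiv0$, such that $\theta_nF_{z_n}\to g$ and $F_{z_n}\nabla\theta_n\to0$ in $L^p_{loc}$.*

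*Proof.* Choose bounded smooth real $\phi_n$ with
$$\|\phi_nF\|=\inf_{s\in\mathbb R}\|(\phi_n-s)F\|=1,\qquad\|F\nabla\phi_n\|\le1/n .$$
By Lemma 2, we may assume that $\phi_nF$ converges in $L^p_{loc}$ to an entire function. Its quotient by $F$ is real, hence a constant $s$. Put
$$\psi_n=|\phi_n-s|,\qquad a_n=[\psi_nF]^p,\qquad e_n=a_n+n^p[F\nabla\psi_n]^p,\qquad m_n=a_n*1_{B_1}.$$

Then $\int a_n\ge1$ and $a_n\to0$ in $L^1_{loc}$. So $\int_{|z|>R_n}m_n\ge c$ for some $R_n\to\infty$. On the other hand, $\int e_n*e^{-|\cdot|}\le C$. Hence there are points $z_n$ with $|z_n|>R_n$ and
$$0<(e_n*e^{-|\cdot|})(z_n)\le Cm_n(z_n).$$

Let $\theta_n=m_n(z_n)^{-1/p}\psi_n(z_n+\cdot)$. Then $\theta_nF_{z_n}$ is bounded in $L^p_{loc}$, and its $L^p(B_1)$ norm is at least $1$. Also $F_{z_n}\nabla\theta_n\to0$ in $L^p_{loc}$. Apply Lemma 2. ∎

A nonzero finite combination of time-frequency shifted Hermite functions corresponds to a finite sum $F=\sum_jp_j(z)e^{a_j\cdot z}$ with polynomials $p_j$. The ordinary translates of $F$ lie in a finite-dimensional space. Therefore
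$$F_z(w)=s(z)e^{-w\cdot\bar z}\Phi_z(w),$$
where $s(z)>0$ and $\Phi_z$ lies in a compact set of nonzero entire functions. By Jensen's formula, $F$ has bounded zero density.

By the Riemann–Lebesgue lemma, $F_z/|F_z|\to0$ weakly as $z\to\infty$. If $P_F$ were infinite, Lemma 9 would give $F_{z_n}/|F_{z_n}|\to g/|g|$ locally in measure, a contradiction. So $P_F<\infty$, and $F$ is Lipschitz stable. ∎

## 7. Proof of Theorem B

It suffices to treat $d=1$. For $d>1$, regard the functions below as functions of $z_1$. Poincaré inequalities tensorise, and the Gaussian weight satisfies one by Section 6.

Like [3], we place small bumps far from the origin. Here each bump is attached to the rest of the spectrogram by a filament. The filaments are built from $\exp(e^s)$, as are the extremal examples in [12].

### A filament

**Lemma 10.** *Let $E_k=\{w:|\operatorname{Im}w|\le3|w|^2/k\}$. For large $k$ there is a function $M_k$, holomorphic in $D(0,k/6)$, with*
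$$|M_k|\le C\ \text{ off }E_k,\qquad|M_k|\le C+\exp(e^k),\qquad|M_k(2)|\ge\exp(e^{k/2})-C .$$

*Proof.* Fix a smooth $0\le\chi\le1$ with bounded gradient. Take it equal to $1$ on $\{\operatorname{Re}s\ge0,\ |\operatorname{Im}s|\le2\}$ and supported in $\{\operatorname{Re}s\ge-1,\ |\operatorname{Im}s|\le3\}$. Put $\Psi(s)=\chi(s)\exp(e^s)$. Since $\cos y\le\cos2<0$ for $2\le|y|\le3$, we have $|\bar\partial\Psi|\le Ce^{-|s|}$.

On $D(0,k/6)$, define $\psi(w)=\Psi(k(1-1/w))$ if $\operatorname{Re}w>0$, and $\psi(w)=0$ otherwise. On the support of $\psi$ we have $w\in E_k$, $|\operatorname{Im}w|\le|w|/2$ and $|w|\ge\frac12$. So $\psi$ is smooth. Moreover $|\psi|\le\exp(e^k)$, $\psi(2)=\exp(e^{k/2})$, and
$$|\bar\partial\psi|\le Ck\big(e^{-k|w-1|/2}+e^{-k/2}\big).$$
Hence the Cauchy transform of $1_{D(0,k/6)}\bar\partial\psi$ is bounded uniformly in $k$. Subtract it from $\psi$ to obtain $M_k$. ∎

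### The construction

Let $k_0$ be large. For $k\ge k_0$ put
$$x_k=16^k,\qquad m_k=32^k,\qquad\nu_k=64^k,\qquad R_k=k^{1/3}.$$
Then $\sum\nu_k/x_k^2\le1/100$. Define
$$Z(z)=\prod_{k\ge k_0}(1-z/x_k)^{\nu_k}e^{\nu_kz/x_k}.$$
Since $|(1-u)e^u|\le e^{|u|^2/2}$, we have $|Z|\le e^{|z|^2/200}$. Also
$$\frac{Z'}Z=z\sum_k\frac{\nu_k}{x_k(z-x_k)},\qquad\Big(\frac{Z'}Z\Big)'=-\sum_k\frac{\nu_k}{(z-x_k)^2}.\tag{10}$$
For given $z$, at most one $k$ has $|z-x_k|<x_k/2$. All other terms together contribute at most $1/25$ to either sum.

Fix $k$ and drop the subscript. The function $b(w)=Z(x+w)(R/w)^\nu$ is holomorphic and zero-free on $|w|\le3R$. By (10), $|b'/b|\le x$ there. So
$$T(w)=e^{xw}\Big(1+\frac{M(w)}k\Big)\frac{b(0)}{b(w)}$$
satisfies $|T|\le e^{kx}$ on $|w|\le3R$. Let $Q$ be its Taylor polynomial of degree $m$. Cauchy's estimates give
$$|Q-T|\le e^{kx}3^{-m}\le e^{-m}\quad(|w|\le R),\qquad|Q(w)|\le2e^{kx}(|w|/R)^m\quad(|w|\ge R).$$
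Put $\rho_k(x+w)=Q(w)(R/w)^\nu$. Since $(\nu-m)/(R+1)$ is much larger than $kx$,
$$|\rho_k(z)|\le\frac{2^{-k}}{|z-x_k|}\qquad\text{for }|z-x_k|\ge R_k+1 .\tag{11}$$

Now define
$$F=Z\prod_{k\ge k_0}(1+\rho_k).$$
The zeros of $Z$ cancel the poles, so $F$ is entire. By (11), $\log(F/Z)$ is holomorphic and bounded on
$$\mathcal O=\{z:|z-x_k|>R_k+1\text{ for all }k\}.$$
The maximum principle on the omitted discs then gives $|F|\le Ce^{|z|^2/4}$ everywhere. We suppress the normalising factor $\|F\|^{-1}$, which only changes constants.

For $|w|\le R-1$, (11) gives
$$F(x+w)=b(w)\big((w/R)^\nu+Q(w)\big)\big(1+O(1/x)\big).$$
Here $|w/R|^\nu\le e^{-m}$ and $|e^{-xw}b(w)/b(0)|\le e^{2xR}$. With $t_k=b(0)e^{-x^2/2}$, we obtain
$$\frac{F_{x_k}(w)}{t_k}=\Big(1+\frac{M_k(w)}k+O(e^{-m_k/2})\Big)\big(1+O(1/x_k)\big)\qquad(|w|\le R_k-1).$$
In particular,
$$\frac{F_{x_k}}{t_k}=1+O(1/k)\ \text{ on }D(0,R_k-1)\setminus E_k,\qquad\Big|\frac{F_{x_k}(2)}{t_k}\Big|\to\infty .\tag{12}$$
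Taking $w=i$ and using the growth bound for $F$ shows that $t_k\to0$.

For a lower bound on $t_k$, note that $|(1-u)e^u|\ge1$ for $u\ge16$, and $(1-u)e^u\ge e^{-u^2}$ for $0\le u\le1/16$. Hence $\log|b(0)|\ge-\nu\log x-x^2/100$, and
$$|t_k|\ge e^{-x_k^2}.\tag{13}$$

### The instability

Let $e_k(z)=e^{x_kz-x_k^2/2}$, so that $(e_k)_{x_k}=1$. Put $H_k=F-2t_ke_k$.

The function $|(H_k)_{x_k}|-|F_{x_k}|$ is bounded in modulus by $2|t_k|$. By (12), it is $O(|t_k|/k)$ on $D(0,R_k-1)\setminus E_k$. The complement of that set has measure $O(1/k)$ with respect to $e^{-p|w|^2/2}dA$. Therefore
$$\big\||H_k|-|F|\big\|\le\varepsilon_k:=C|t_k|k^{-1/p}.$$

The $e_k$ have constant norm and their mass escapes to infinity. So their distance from the line $\mathbb CF$ is bounded below, and $\operatorname{dist}(F,H_k)\ge c|t_k|$. By (13), $\Lambda(\varepsilon_k)\le Ck$. Hence $\varepsilon_k\to0$ and
$$S_F(\varepsilon_k)\ge ck^{1/p}\ge c'\Lambda(\varepsilon_k)^{1/p}.$$

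### The Poincaré inequality

Suppose $P_F=\infty$. By Lemmas 9 and 6, there are $z_n\to\infty$ and constants $c_n$ with
$$c_nF_{z_n}\to g\not\equiv0\qquad\text{locally uniformly in }\mathbb C.\tag{14}$$
After passing to a subsequence, one of two cases occurs.

*Case 1: the distance from $z_n$ to $\mathcal O$ is bounded.* Along a further subsequence, there is a fixed disc $D'$, with centre $w_0$, such that $g\ne0$ on $D'$ and $z_n+D'\subset\mathcal O$. By (14), the first two derivatives of $\log F_{z_n}$ at $w_0$ are bounded. Since $\log(F/Z)$ is bounded on $\mathcal O$, at the points $z=z_n+w_0$ we have
$$Z'/Z=\bar z+O(1),\qquad(Z'/Z)'=O(1).$$
By (10), the first relation forces, for large $n$, an index $k=k(n)\to\infty$ with
$$|z-x_k|<x_k/2\qquad\text{and}\qquad\frac{\nu_k}{x_k|z-x_k|}\ge\frac12 .$$
Then $|(Z'/Z)'|\ge x_k^2/(4\nu_k)-1=4^{k-1}-1$, which contradicts the second relation.

*Case 2: the distance from $z_n$ to $\mathcal O$ tends to infinity.* Then $z_n=x_k+w_n$, with $k=k(n)\to\infty$ and $R_k-|w_n|\to\infty$. For suitable constants $c_n'$,
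$$c_nF_{z_n}(w)=c_n'e^{-w\bar w_n}\,\frac{F_{x_k}(w_n+w)}{t_k}.$$
Assume $\operatorname{Im}w_n\ge0$ along a subsequence; for the other sign, use $D(-2i,1)$ below.

Since $3R_k^2/k\to0$, (12) shows that the last factor tends to $1$ uniformly on $D(2i,1)$. So $c_n'e^{-w\bar w_n}\to g$ on that disc. Taking logarithmic derivatives, we see that $w_n$ converges. It follows that $c_n'$ has a nonzero limit. By (12), $|c_nF_{z_n}(2-w_n)|\to\infty$, which contradicts (14).

Thus $P_F<\infty$. The function $F$ does not depend on $p$, so Theorem B is proved. ∎
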